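\documentclass[a4paper,10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,bbm,enumitem,geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\loc}{\textup{loc}}
\newcommand{\ind}{\mathbbm{1}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title[$\Gamma$-convergence of nonconvex nonlocal energies]{$\Gamma$-convergence of nonconvex nonlocal energies governed by measures}
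\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brezis, Seeger, Van Schaftingen and Yung introduced a family of nonconvex nonlocal energies, indexed by $p\geq1$ and $\gamma\neq0$, and asked whether they $\Gamma$-converge to a positive multiple of the $p$-Dirichlet energy or of the total variation. We answer this question for all parameters. Apart from one conformally invariant case on the real line, the answer is positive exactly when $\gamma>0$ or $\gamma\leq-1$. The interaction may be given by any nondegenerate homogeneous measure, in which case the limit is anisotropic. The main step is a lower bound by the Cheeger energy, which we prove on doubling metric measure spaces.
\end{abstract}

\subjclass[2020]{49J45, 46E35, 46E36, 26B30}
\keywords{Nonlocal energy, $\Gamma$-convergence, Sobolev space, bounded variation, doubling metric measure space}

\maketitle

\section{Introduction}

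This paper concerns the limiting behavior of the nonconvex nonlocal energies
\begin{align}\label{eqIntro:Energy}
\F_\lambda(u;\Omega)=\lambda^p\int_\Omega\int_\Omega\ind_{\{|u(x)-u(y)|>\lambda d(x,y)^{1+\gamma/p}\}}\,d(x,y)^\gamma\,\nu(x,\d y)\mu(\d x).
\end{align}
The set $\Omega$ is open in a doubling metric measure space $(X,d,\mu)$, the exponents satisfy $1\leq p<\infty$ and $\gamma\in\R\setminus\{0\}$, and the interaction measures $\nu(x,\cdot)$ need not have a density. We let $\lambda>0$ tend to
\begin{align*}
\lambda_*=\infty\quad\text{if }\gamma>0,\qquad\lambda_*=0\quad\text{if }\gamma<0.
\end{align*}

The model case is $X=\Rn$ with the Lebesgue measure and $\nu(x,\d y)=|x-y|^{-n}\d y$. For this case, Brezis, Seeger, Van Schaftingen and Yung \cite{BSVY24} showed that $\F_\lambda(u;\Rn)$ converges to an explicit multiple of $\int|\nabla u|^p$ for sufficiently regular $u$. In \cite[Section 7]{BSVY24} they raised two questions, see also \cite{Bre23}. In both, $\int|\nabla u|^p$ means the total variation if $p=1$, and it is infinite outside the corresponding Sobolev or $BV$ class.
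\begin{enumerate}[label=(Q\arabic*)]
\item Is $\int|\nabla u|^p\leq C\liminf_{\lambda\to\lambda_*}\F_\lambda(u;\Rn)$ for every $u\in L^1_\loc(\Rn)$?
\item Does $\F_\lambda(\cdot\,;\Rn)$ $\Gamma$-converge in $L^1_\loc(\Rn)$ to $c\int|\nabla u|^p$ for some $c>0$?
\end{enumerate}

We answer them for the larger class of homogeneous measures
\begin{align}\label{eqIntro:Homogeneous}
\nu(x,A)=\int_{\Sph}\int_0^\infty\ind_A(x+r\omega)\frac{\d r}{r}\sigma(\d\omega),
\end{align}
where $\sigma$ is a finite Borel measure on the unit sphere whose support spans $\Rn$. The surface measure gives the model case. Other choices restrict the interaction to a cone or to the coordinate axes.

\subsection*{Main Result}
Given a norm $\|\cdot\|$ on $\Rn$ and $u\in L^1_\loc(\Omega)$, put
\begin{align}\label{eqIntro:Limit}
\F_*(u;\Omega)=\begin{cases}
\int_\Omega\|\nabla u\|^p\,\d x,&\text{if }p>1\text{ and }\nabla u\in L^p(\Omega),\\[2pt]
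\int_\Omega\big\|\frac{\d Du}{\d|Du|}\big\|\,\d|Du|,&\text{if }p=1\text{ and }Du\text{ is a finite measure},\\[2pt]
\infty,&\text{otherwise.}
\end{cases}
\end{align}

\begin{thm}\label{thmIntro:Gamma}
Let $\nu$ be as in \eqref{eqIntro:Homogeneous}. Let $\Omega\subseteq\Rn$ be a bounded Lipschitz domain, or let $\Omega=\Rn$ and $(n,p,\gamma)\neq(1,1,-1)$.
\begin{enumerate}[label=(\alph*)]
\item If $\gamma>0$ or $\gamma\leq-1$, then there is a norm $\|\cdot\|$ on $\Rn$, depending only on $p$, $\gamma$ and $\sigma$, such that $\F_\lambda(\cdot\,;\Omega)$ $\Gamma$-converges to $\F_*(\cdot\,;\Omega)$ in $L^1_\loc(\Omega)$ as $\lambda\to\lambda_*$. In the model case, $\|\cdot\|$ is a positive multiple of the Euclidean norm.
\item If $-1<\gamma<0$, then $\F_\lambda(\cdot\,;\Omega)$ $\Gamma$-converges to zero.
\end{enumerate}
\end{thm}

The norm is described by the cell formula \eqref{eqCell:Formula}. We do not compute it explicitly. The $\liminf$ inequality in (a) also holds in the excluded case, so (Q1) has a positive answer if and only if $\gamma\notin(-1,0)$. The answer to (Q2) is negative in the excluded case, because the energy then detects a jump at infinity, see Remark \ref{remGamma:Exception}. Part (b) is elementary and is included to complete the picture.

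The main difficulty in (a) is to show that the limit does not degenerate. This part of the proof needs no Euclidean structure. We state it here for the canonical kernel, and for general measures in Theorem \ref{thmPre:Lower}. The symbol $\Ch_p$ denotes the Cheeger energy, which is the total variation if $p=1$.

\begin{thm}\label{thmIntro:Lower}
Let $(X,d,\mu)$ be a connected doubling metric measure space with more than one point, and let $\nu(x,\d y)=\ind_{y\neq x}\,\mu(\d y)/\mu(B_{d(x,y)}(x))$. Suppose that $\gamma>0$, or that $\gamma\leq-p$, or that $-p<\gamma\leq-1$ and $X$ supports a $|\gamma|$-Poincar\'e inequality. If $\lambda_k\to\lambda_*$ and $u_k\to u$ in $L^1_\loc(\Omega)$, then
\begin{align*}
\Ch_p(u;\Omega)\leq C\liminf_{k\to\infty}\F_{\lambda_k}(u_k;\Omega),
\end{align*}
where $C$ depends only on $p$, $\gamma$ and the structural constants of $X$.
\end{thm}

In the range $-p<\gamma\leq-1$, the additional hypothesis on $X$ cannot be dropped, see Example \ref{exEnergy:Sharp}.

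\subsection*{Strategy of the proof}
We start from an idea of Schleef \cite{Sch26}, who developed it to prove H\"older regularity for nonlocal equations with Orlicz growth. He imposes on $\nu$ an $L^1$-Poincar\'e inequality and a mass bound, neither of which refers to the integrand. He then upgrades them to the energy at hand and telescopes over dyadic scales, using only the doubling property. We follow this plan. Since our integrand is an indicator function, both steps have to be modified.

In \cite{Sch26}, the upgrade comes from Jensen's inequality. We apply the Poincar\'e inequality to a truncation instead. This shows that, at each scale, $u$ stays close to its local medians outside a bad set whose measure is controlled by the energy. On the bad set there is no bound for the oscillation of $u$, so the telescopic sum cannot be estimated term by term. We therefore multiply each term by a cut-off function that equals one near the bad set. Inside the bad region the sum still telescopes, and after summation by parts its slope only involves the places where the cut-off functions change. There the oscillation is under control. This gives Lipschitz approximations with the right energy, hence Theorem \ref{thmIntro:Lower}.

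To identify the $\Gamma$-limit, we glue competitors by taking maxima and minima, a device that Nguyen \cite{Ngu11} used for $\gamma=-p$. We conclude with the blow-up method of Fonseca and M\"uller \cite{FM93}.

\subsection*{Organization of the paper}
Section \ref{sec:Pre} fixes the notation and the assumptions on $\nu$. Section \ref{sec:Poi} contains the Poincar\'e inequality in measure and the estimate of the bad sets. The lower bound by the Cheeger energy is proved in Section \ref{sec:Energy}. We analyze the cell problem in Section \ref{sec:Cell} and prove Theorem \ref{thmIntro:Gamma} in Section \ref{sec:Gamma}.

\subsection*{Background and related results}
We begin with the model case. The value $\gamma=-p$ is special, because the threshold in \eqref{eqIntro:Energy} is then independent of the distance. These energies were studied by Nguyen \cite{Ngu06}. Bourgain and Nguyen \cite{BN06} obtained the $\liminf$ characterization, and Nguyen \cite{Ngu11} proved $\Gamma$-convergence in $L^p(\Rn)$, see also \cite{BN18}. The constant in the limit was computed by Antonucci, Gobbino, Migliorini and Picenni \cite{AGMP20}. These proofs reduce the lower bound to dimension one.

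The value $\gamma=n$ appeared in \cite{BVY21}, and the full family in \cite{BSVY24}. For $\gamma=n$, Poliakovsky \cite{Pol22} proved (Q1) with $\limsup$ in place of $\liminf$. For every $\gamma>0$, Gobbino and Picenni \cite{GP25} bounded the lower $\Gamma$-limit from below by a positive multiple of $\int|\nabla u|^p$, which settles (Q1) in that range. We believe that a cell formula for $\gamma>0$ has also been announced recently, although we have not been able to consult it. We claim no priority in the model case when $\gamma>0$ or $\gamma=-p$. Further partial results, also for negative $\gamma$, are discussed in the survey \cite{Ngu25}. To our knowledge, (Q2) was open for all $\gamma\leq-1$ with $\gamma\neq-p$, and (Q1) was open at least for $\gamma<-p$.

On doubling spaces with a Poincar\'e inequality, Di Marino and Squassina \cite{DS19} compared the Cheeger energy with the pointwise $\limsup$ of \eqref{eqIntro:Energy} for $\gamma=-p<-1$. A metric version of the formula of \cite{BVY21} is proved in \cite{DLYYZ22}. Both results concern a fixed function. We do not know of an earlier bound for the lower $\Gamma$-limit on metric measure spaces for negative $\gamma$, even for $\gamma=-p$.

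Two further ingredients have precedents. Median convolutions are used by Heikkinen, Koskela and Tuominen \cite{HKT17}. The cancellation in our cut-off sum is a discrete relative of the one behind the lifting estimates for circle-valued maps in \cite{BBM05,Ngu08}.

\section{Preliminaries}\label{sec:Pre}

The letter $C$ denotes constants that depend only on $p$, $\gamma$, the doubling constant and the constants in the assumptions of the statement at hand. All functions are real valued and Borel measurable. We set
\begin{align*}
b=1+\frac{\gamma}{p},\qquad\theta=2\ \text{ if }\gamma>0,\qquad\theta=\tfrac12\ \text{ if }\gamma<0.
\end{align*}

\subsection{Metric measure spaces}
A \emph{doubling metric measure space} is a complete metric space $(X,d)$ with a Borel measure $\mu$ such that
\begin{align*}
0<\mu(B_{2r}(x))\leq\C\,\mu(B_r(x))<\infty
\end{align*}
for all open balls. We write $\Lambda B$ for the concentric dilate of a ball $B$ and $(u)_B=\fint_Bu\,\d\mu$ for the mean value. We use the following standard facts, see \cite{HKST15}. Closed balls are compact, and Lebesgue's differentiation theorem holds. If $Z$ is an $r$-separated set, then the overlap of the balls $B_{\Lambda r}(z)$, $z\in Z$, is bounded in terms of $\Lambda$ and $\C$. Moreover, Fubini's theorem gives
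\begin{align}\label{eqPre:Average}
\int_U\fint_{B_r(x)}g\,\d\mu\,\mu(\d x)\leq\C\int_{\{\dist(\cdot,U)<r\}}g\,\d\mu\qquad\text{for }g\geq0.
\end{align}

For a Lipschitz function $v$, let $\Lip v(x)=\limsup_{y\to x}|v(y)-v(x)|/d(x,y)$, with the value zero at isolated points. We say that $X$ \emph{supports a $q$-Poincar\'e inequality} if there are $C_P,\Lambda_P\geq1$ such that
\begin{align}\label{eqPre:LocalPoincare}
\fint_B|v-(v)_B|\,\d\mu\leq C_Pr\left(\fint_{\Lambda_PB}(\Lip v)^q\,\d\mu\right)^{1/q}
\end{align}
for all Lipschitz functions $v$ and all balls $B$ of radius $r$. The space $\Rn$ has this property for every $q\geq1$.

\subsection{Medians}
A \emph{median} of $u$ in a ball $B$ is a number $m$ such that both $\{u\geq m\}\cap B$ and $\{u\leq m\}\cap B$ have measure at least $\mu(B)/2$. For every $a\in\R$, it satisfies
\begin{align}\label{eqPre:Median}
\int_B|u-m|\,\d\mu\leq\int_B|u-a|\,\d\mu\qquad\text{and}\qquad|m-a|\leq2\fint_B|u-a|\,\d\mu.
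\end{align}
For each $r>0$, fix a maximal $r$-separated set $Z_r\subseteq X$ and a partition of unity $\{\varphi_{r,z}\}_{z\in Z_r}$ such that $\varphi_{r,z}\geq0$ is $C/r$-Lipschitz and vanishes outside $B_{2r}(z)$.

\begin{defi}
For bounded $u\colon X\to\R$, choose a median $m_{r,z}$ of $u$ in each ball $B_r(z)$, $z\in Z_r$. The \emph{median convolution} of $u$ is
\begin{align*}
P_ru=\sum_{z\in Z_r}m_{r,z}\varphi_{r,z}.
\end{align*}
\end{defi}

This function is bounded and Lipschitz with constant $C\sup|u|/r$. Since $P_ru-a=\sum_z(m_{r,z}-a)\varphi_{r,z}$, the bounded overlap and \eqref{eqPre:Median} yield
\begin{align}\label{eqPre:Convolution}
|P_ru(x)-a|+r\Lip P_ru(x)\leq C\max_{\substack{z\in Z_r\\d(x,z)\leq2r}}|m_{r,z}-a|\leq C\fint_{B_{3r}(x)}|u-a|\,\d\mu
\end{align}
for all $x\in X$ and $a\in\R$.

\begin{lemma}\label{lemPre:Convergence}
Let $u_k\colon X\to\R$ be uniformly bounded with $u_k\to u$ in $L^1_\loc(\Omega)$, and let $\rho_k\to0$. Then $P_{\rho_k}u_k\to u$ in $L^1_\loc(\Omega)$.
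\end{lemma}

\begin{proof}
Let $x\in U\Subset\Omega$ and let $k$ be large. By \eqref{eqPre:Convolution} with $a=u(x)$,
\begin{align*}
|P_{\rho_k}u_k(x)-u(x)|\leq C\fint_{B_{3\rho_k}(x)}|u_k-u|\,\d\mu+C\fint_{B_{3\rho_k}(x)}|u-u(x)|\,\d\mu.
\end{align*}
The first term tends to zero in $L^1(U)$ by \eqref{eqPre:Average}. So does the second, by Lebesgue's differentiation theorem and dominated convergence.
\end{proof}

\subsection{Energies and \texorpdfstring{$\Gamma$}{Gamma}-convergence}
Let $\nu$ be a Borel kernel on $X$ with $\nu(x,\{x\})=0$ for all $x$. When $\lambda$ is given, we call a pair $(x,y)$ of distinct points \emph{active} for $u$ if $|u(x)-u(y)|>\lambda d(x,y)^b$. For Borel sets $A,A'$, put
\begin{align*}
\F_\lambda(u;A,A')=\lambda^p\int_A\int_{A'}\ind_{\{(x,y)\text{ is active for }u\}}\,d(x,y)^\gamma\,\nu(x,\d y)\mu(\d x)
\end{align*}
and $\F_\lambda(u;A)=\F_\lambda(u;A,A)$. Truncating $u$ creates no new active pairs, so it does not increase these quantities.

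\begin{defi}
For $u\in L^1_\loc(\Omega)$ and an open set $V\Subset\Omega$, let
\begin{align*}
\D_p(u;V)=\inf\left\{\liminf_{k\to\infty}\int_V(\Lip v_k)^p\,\d\mu\;\middle|\;v_k\text{ Lipschitz},\ v_k\to u\text{ in }L^1(V)\right\}.
\end{align*}
The \emph{Cheeger energy} is $\Ch_p(u;\Omega)=\sup_{V\Subset\Omega}\D_p(u;V)$.
\end{defi}

This is a localized form of the relaxation in \cite{Che99,Mir03}. The functional $\D_p(\cdot\,;V)$ is lower semicontinuous in $L^1(V)$. On $\Rn$, the Cheeger energy equals \eqref{eqIntro:Limit} with the Euclidean norm.

We say that $\F_\lambda$ \emph{$\Gamma$-converges} to $\F_*$ in $L^1_\loc(\Omega)$ if the following holds for every sequence $\lambda_k\to\lambda_*$ and every $u\in L^1_\loc(\Omega)$. First, $\F_*(u;\Omega)\leq\liminf_k\F_{\lambda_k}(u_k;\Omega)$ whenever $u_k\to u$. Second, the upper $\Gamma$-limit
\begin{align*}
\F''(u;\Omega)=\inf\Big\{\limsup_{k\to\infty}\F_{\lambda_k}(u_k;\Omega)\;\Big|\;u_k\to u\text{ in }L^1_\loc(\Omega)\Big\}
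\end{align*}
is at most $\F_*(u;\Omega)$. A diagonal argument shows that this infimum is attained and that $\F''(\cdot\,;\Omega)$ is lower semicontinuous.

\subsection{Assumptions on the interaction measure}
The two assumptions below involve neither $p$ nor $\gamma$.
\begin{itemize}
\item \emph{(Poincar\'e inequality)} There are $C_1,\Lambda\geq1$ and $R_0>0$ such that
\begin{align}\label{eqPre:A1}
\int_B|u-(u)_B|\,\d\mu\leq C_1\int_{\Lambda B}\int_{\Lambda B\setminus B_{r/\Lambda}(x)}|u(x)-u(y)|\,\nu(x,\d y)\mu(\d x)\tag{A1}
\end{align}
for every ball $B$ of radius $r\leq R_0$ and every bounded function $u$.
\item \emph{(Mass bound)} There is $C_2>0$ such that
\begin{align}\label{eqPre:A2}
\nu(x,B_{2r}(x)\setminus B_r(x))\leq C_2\qquad\text{for all }x\in X,\ r>0.\tag{A2}
\end{align}
\end{itemize}
Condition \eqref{eqPre:A2} is equivalent to the tail bound in the introduction of \cite{Sch26}. Condition \eqref{eqPre:A1} is the Poincar\'e inequality stated there, with a dilated ball and with the very short interactions removed. We do not assume that $\nu$ is symmetric.

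\begin{lemma}\label{lemPre:Examples}
The kernel in Theorem \ref{thmIntro:Lower} and the kernels \eqref{eqIntro:Homogeneous} satisfy \eqref{eqPre:A1} and \eqref{eqPre:A2}.
\end{lemma}

\begin{proof}
Condition \eqref{eqPre:A2} holds with $C_2=\C$ and with $C_2=\sigma(\Sph)\log2$, respectively. To check \eqref{eqPre:A1}, let $B=B_r(x_0)$.

In the first case, take $R_0<\operatorname{diam}(X)/6$. By connectedness there is a point $z$ with $d(z,x_0)=3r$. For $x\in B$ and $y\in B_r(z)\subseteq4B$, we have $r<d(x,y)<5r$ and $\mu(B_{d(x,y)}(x))\leq C\mu(B_r(z))$. Hence \eqref{eqPre:A1} with $\Lambda=4$ follows from
\begin{align*}
\int_B|u-(u)_B|\,\d\mu\leq2\int_B\fint_{B_r(z)}|u(x)-u(y)|\,\mu(\d y)\mu(\d x).
\end{align*}

In the second case, choose a basis of $\Rn$ in the support of $\sigma$ and small neighborhoods $S_1,\ldots,S_n\subseteq\Sph$ of its elements. Then $\sigma(S_i)>0$, and there is $K\geq1$ with the following property: for any $\omega_i\in S_i$, each $h\in\Rn$ has a unique representation $h=\sum_is_i\omega_i$, and $\sum_i|s_i|\leq K|h|/2$. Put $I_j(h)=\int_{jKB}|u(x+h)-u(x)|\,\d x$. The triangle inequality and a change of variables give
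\begin{align*}
\int_B|u-(u)_B|\,\d x\leq\frac1{|B|}\int_{|h|<2r}\int_B|u(x+h)-u(x)|\,\d x\,\d h\leq\frac Cr\sum_{i=1}^n\int_{-Kr}^{Kr}I_2(s\omega_i)\,\d s.
\end{align*}
For $|s|<Kr$ and $2Kr<s'<3Kr$, we have $I_2(s\omega_i)\leq I_3(s'\omega_i)+I_3((s'-s)\omega_i)$. Averaging in $s'$ yields
\begin{align*}
I_2(s\omega_i)\leq C\int_{Kr}^{4Kr}I_3(t\omega_i)\frac{\d t}{t}.
\end{align*}
We insert this and average over $\omega_i\in S_i$ with respect to $\sigma$. This gives \eqref{eqPre:A1} with $\Lambda=7K$.
\end{proof}

Theorem \ref{thmIntro:Lower} is therefore a special case of the following result.

\begin{thm}\label{thmPre:Lower}
Let $(X,d,\mu)$ be a doubling metric measure space and let $\nu$ satisfy \eqref{eqPre:A1} and \eqref{eqPre:A2}. Suppose that $\gamma>0$, or that $\gamma\leq-p$, or that $-p<\gamma\leq-1$ and $X$ supports a $|\gamma|$-Poincar\'e inequality. Let $\Omega\subseteq X$ be open and $u\in L^1_\loc(\Omega)$. If $\lambda_k\to\lambda_*$ and $u_k\to u$ locally in measure in $\Omega$, then
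\begin{align*}
\Ch_p(u;\Omega)\leq C\liminf_{k\to\infty}\F_{\lambda_k}(u_k;\Omega).
\end{align*}
The constant depends only on $p,\gamma,\C,\Lambda,C_1,C_2$ and, in the third case, on $C_P$ and $\Lambda_P$.
\end{thm}

\section{Poincar\'e inequality in measure}\label{sec:Poi}

In this section and the next, $\nu$ satisfies \eqref{eqPre:A1} and \eqref{eqPre:A2}. We first transfer \eqref{eqPre:A1} to the energy \eqref{eqIntro:Energy}. Let $\F_{\lambda,r}(u;A)$ be the contribution to $\F_\lambda(u;A)$ of the pairs with $r/\Lambda\leq d(x,y)\leq2\Lambda r$.

\begin{lemma}\label{lemPoi:Measure}
Let $B$ be a ball of radius $r\leq R_0$, let $u\colon\Lambda B\to\R$, and let $m$ be a median of $u$ in $B$. Then, for all $\lambda,T>0$,
\begin{align}\label{eqPoi:Measure}
\mu(\{|u-m|>T\lambda r^b\}\cap B)\leq\frac CT\mu(B)+\frac{C}{\lambda^pr^\gamma}\F_{\lambda,r}(u;\Lambda B).
\end{align}
\end{lemma}

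\begin{proof}
Let $\phi$ be the truncation of $(u-m)/(T\lambda r^b)$ to $[-1,1]$. Zero is a median of $\phi$ in $B$. By \eqref{eqPre:Median}, the left side of \eqref{eqPoi:Measure} is at most
\begin{align*}
\int_B|\phi|\,\d\mu\leq\int_B|\phi-(\phi)_B|\,\d\mu.
\end{align*}
We apply \eqref{eqPre:A1} to $\phi$. All pairs that occur there satisfy $r/\Lambda\leq d(x,y)\leq2\Lambda r$. If such a pair is not active for $u$, then
\begin{align*}
|\phi(x)-\phi(y)|\leq\frac{d(x,y)^b}{Tr^b}\leq\frac CT.
\end{align*}
By \eqref{eqPre:A2} and the doubling property, these pairs contribute at most $C\mu(B)/T$. For the active pairs we use $|\phi(x)-\phi(y)|\leq2\leq Cr^{-\gamma}d(x,y)^\gamma$, which gives the second term.
\end{proof}

Now fix open sets $U\Subset\Omega$ and put
\begin{align}\label{eqPoi:Radius}
\bar r=\min\left\{1,\frac{R_0}6,\frac{\dist(U,X\setminus\Omega)}{6\Lambda}\right\}.
\end{align}

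\begin{lemma}[Bad sets]\label{lemPoi:BadSets}
There is $N=N(p,\gamma,\C,\Lambda,C_1,C_2)\geq1$ with the following property. For bounded $u\colon X\to\R$, $\lambda>0$ and $0<r\leq\bar r$, let
\begin{align*}
A_r=\big\{x\in U\;\big|\;r\Lip P_ru(x)+|P_{\theta r}u(x)-P_ru(x)|>N\lambda r^b\big\}
\end{align*}
and $A_r^*=\{\dist(\cdot,A_r)<5r\}$. Then
\begin{align}\label{eqPoi:BadSets}
\lambda^pr^\gamma\mu(A_r^*)\leq C\F_{\lambda,6r}(u;\Omega).
\end{align}
\end{lemma}

\begin{proof}
Let $x\in U$, let $B=B_{6r}(x)$, and let $m$ be a median of $u$ in $B$. Note that $\Lambda B\subseteq\Omega$. If $\rho\in\{r,\theta r\}$ and $z\in Z_\rho$ satisfies $d(x,z)\leq2\rho$, then
\begin{align*}
B_\rho(z)\subseteq B\subseteq B_{16\rho}(z),\qquad\text{hence}\qquad\mu(B_\rho(z))\geq\C^{-4}\mu(B).
\end{align*}
We apply Lemma \ref{lemPoi:Measure} in $B$, with $T$ fixed so that the first term on the right of \eqref{eqPoi:Measure} equals $\C^{-4}\mu(B)/8$.

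Suppose that the second term is at most $\C^{-4}\mu(B)/8$ as well. Then $|u-m|\leq T\lambda(6r)^b$ on at least three quarters of each ball $B_\rho(z)$ as above. Therefore $|m_{\rho,z}-m|\leq T\lambda(6r)^b$. The first inequality in \eqref{eqPre:Convolution}, used with $a=m$ for both values of $\rho$, shows that $x\notin A_r$ if $N$ is large enough.

Consequently, every $x\in A_r$ satisfies
\begin{align}\label{eqPoi:BadBall}
\lambda^pr^\gamma\mu(B_{6r}(x))\leq C\F_{\lambda,6r}(u;B_{6\Lambda r}(x)).
\end{align}
Let $Z$ be a maximal $r$-separated subset of $A_r$. The balls $B_{6r}(x)$, $x\in Z$, cover $A_r^*$, and the balls $B_{6\Lambda r}(x)$ have bounded overlap. Summing \eqref{eqPoi:BadBall} over $Z$ proves \eqref{eqPoi:BadSets}.
\end{proof}

\section{Energy estimates}\label{sec:Energy}

We keep the sets $U\Subset\Omega$ and the notation of Lemma \ref{lemPoi:BadSets}. Given $\lambda,r_0>0$, define scales and slopes by
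\begin{align*}
r_i=\theta^ir_0\qquad\text{and}\qquad t_i=\lambda r_i^{\gamma/p}=2^{i|\gamma|/p}t_0,\qquad i\geq0.
\end{align*}
For either sign of $\gamma$, the slopes increase geometrically and $\lambda r_i^b=t_ir_i$. We abbreviate $P_i=P_{r_i}u$, $A_i=A_{r_i}$ and $A_i^*=A_{r_i}^*$.

\begin{lemma}[Cut-off telescopic sum]\label{lemEnergy:Telescope}
Let $u\colon X\to[-H,H]$, and let $M\geq1$ be such that $r_0,\ldots,r_M\leq\bar r$. Put $G=\max_{0\leq i\leq M}t_i\ind_{A_i^*}$. Then
\begin{align}\label{eqEnergy:G}
\int_XG^p\,\d\mu\leq\sum_{i=0}^Mt_i^p\mu(A_i^*)\leq C\F_\lambda(u;\Omega).
\end{align}
Moreover, there is a Lipschitz function $v$ on $X$ such that
\begin{align}\label{eqEnergy:Slope}
\Lip v\leq C\big(t_0+G+Hr_M^{-1}\ind_{A_M}\big)\qquad\text{in }U
\end{align}
and, for every $l\in\{0,\ldots,M\}$,
\begin{align}\label{eqEnergy:Distance}
|v-P_l|\leq N\sum_{i=0}^{l-1}t_ir_i\qquad\text{in }U\cap\{G<t_l\}.
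\end{align}
The constants do not depend on $M$.
\end{lemma}

\begin{proof}
We have $t_i^p=\lambda^pr_i^\gamma$, and each pair $(x,y)$ contributes to $\F_{\lambda,6r_i}(u;\Omega)$ for a bounded number of indices $i$. Thus \eqref{eqEnergy:G} follows from \eqref{eqPoi:BadSets}.

Set $\chi_{-1}=1$, $\chi_M=0$ and
\begin{align*}
\chi_i=\min\left\{1,\left(2-\frac{\dist(\cdot,A_i\cup A_{i+1})}{r_i}\right)_+\right\},\qquad0\leq i<M,
\end{align*}
where the distance to the empty set is infinite. For $0\leq i<M$, the function $\chi_i$ is $1/r_i$-Lipschitz and equals one in a neighborhood of $A_i\cup A_{i+1}$. Since $5\min\{r_i,r_{i+1}\}>2r_i$, it vanishes in a neighborhood of every point outside $A_i^*\cup A_{i+1}^*$. Define
\begin{align*}
v=P_0+\sum_{i=0}^{M-1}\chi_i(P_{i+1}-P_i)=\sum_{i=0}^M(\chi_{i-1}-\chi_i)P_i.
\end{align*}
This is a Lipschitz function. Summation by parts gives
\begin{align*}
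v(y)-v(x)&=\sum_{i=0}^M\big(\chi_{i-1}(x)-\chi_i(x)\big)\big(P_i(y)-P_i(x)\big)\\
&\quad+\sum_{i=0}^{M-1}\big(\chi_i(y)-\chi_i(x)\big)\big(P_{i+1}(y)-P_i(y)\big).
\end{align*}
We divide by $d(x,y)$ and let $y\to x$. Since $\Lip\chi_M=0$, we obtain
\begin{align*}
\Lip v\leq\sum_{i=0}^MJ_i,\qquad J_i=|\chi_{i-1}-\chi_i|\Lip P_i+|P_{i+1}-P_i|\Lip\chi_i.
\end{align*}
Fix $x\in U$. For each index $i$, one of three cases occurs.
\begin{itemize}
\item If $x\in A_i$ and $i<M$, then $\chi_{i-1}=\chi_i=1$ near $x$. Hence $J_i(x)=0$.
\item If $x\in A_i$ and $i=M$, then $J_i(x)\leq\Lip P_M(x)\leq CH/r_M$.
\item If $x\notin A_i$, then $J_i(x)\leq Nt_i$ by the definition of $A_i$.
\end{itemize}
If $i\geq1$ and $J_i(x)\neq0$, then $x\in A_j^*$ for some $j\leq M$ with $|j-i|\leq1$, and so $t_{i-1}\leq G(x)$. The slopes form a geometric sequence, so the sum of $t_i$ over all such indices is at most $CG(x)$. This proves \eqref{eqEnergy:Slope}.

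Finally, let $x\in U$ satisfy $G(x)<t_l$. Then $x\notin A_j^*$ for $l\leq j\leq M$, so $\chi_i(x)=0$ for $i\geq l$. Therefore
\begin{align*}
P_l(x)-v(x)=\sum_{i=0}^{l-1}\big(1-\chi_i(x)\big)\big(P_{i+1}(x)-P_i(x)\big).
\end{align*}
The $i$-th term vanishes if $x\in A_i$, and its absolute value is at most $Nt_ir_i$ otherwise. This proves \eqref{eqEnergy:Distance}.
\end{proof}

So far $\gamma\neq0$ was arbitrary. The restrictions on $\gamma$ are needed only to remove the last term in \eqref{eqEnergy:Slope}.

\begin{proof}[Proof of Theorem \ref{thmPre:Lower}]
After passing to a subsequence, we may assume that $\F_{\lambda_k}(u_k;\Omega)$ converges to some $\ell<\infty$ and is bounded by $\ell+1$. Fix open sets $V\Subset U\Subset\Omega$. We have to show that $\D_p(u;V)\leq C\ell$.

Truncation does not increase $\F_{\lambda_k}$, and $\D_p(\cdot\,;V)$ is lower semicontinuous. We may thus assume that $|u_k|\leq H$ for all $k$, so that $u_k\to u$ in $L^1_\loc(\Omega)$. We extend $u_k$ by zero to $X$.

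Fix $\tau>0$. We apply Lemma \ref{lemEnergy:Telescope} to $u_k$ and $\lambda_k$ with
\begin{align*}
r_0=(\tau/\lambda_k)^{p/\gamma}.
\end{align*}
Then $t_i=2^{i|\gamma|/p}\tau$ is independent of $k$, while $r_i\to0$ as $k\to\infty$ for each fixed $i$. We consider only large $k$.

\emph{Step 1: the number of scales.} Let $q=p$ if $\gamma>0$ and $q=\min\{p,|\gamma|\}$ if $\gamma<0$. We choose $M=M_k\to\infty$ so that $h_k=r_M^{-1}\ind_{A_M}$ tends to zero in $L^q$.

If $\gamma>0$, let $M_k$ be the largest integer $M$ with $r_M\leq\bar r$. Then $M_k\to\infty$ and $r_M>\bar r/2$. By \eqref{eqEnergy:G},
\begin{align*}
\int_Xh_k^p\,\d\mu\leq C\bar r^{-p}(\ell+1)t_{M_k}^{-p}\longrightarrow0.
\end{align*}

If $\gamma<0$, then every $M$ is admissible, and \eqref{eqEnergy:G} shows that $\sum_{i\geq0}t_i^p\mu(A_i^*)$ converges. Since $r_M\leq1$ and $q\leq|\gamma|$, we have, for fixed $k$,
\begin{align*}
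r_M^{-q}\mu(A_M)\leq r_M^\gamma\mu(A_M^*)=\lambda_k^{-p}t_M^p\mu(A_M^*)\longrightarrow0\qquad\text{as }M\to\infty.
\end{align*}
We can therefore choose $M_k\geq k$ with
\begin{align}\label{eqEnergy:Remainder}
\int_Xh_k^q\,\d\mu\leq\frac1k\min\Big\{1,\inf_{x\in V}\mu(B_{1/k}(x))\Big\}.
\end{align}
The infimum is positive because $V$ is bounded and $\mu$ is doubling.

\emph{Step 2: convergence.} Let $v_k$ and $G_k$ be the functions given by Lemma \ref{lemEnergy:Telescope}. Fix $l$. By Lemma \ref{lemPre:Convergence}, $P_{r_l}u_k\to u$ in $L^1(U)$. The right side of \eqref{eqEnergy:Distance} tends to zero as $k\to\infty$. Hence, for every $\varepsilon>0$,
\begin{align*}
\limsup_{k\to\infty}\mu(\{|v_k-u|>\varepsilon\}\cap U)\leq\limsup_{k\to\infty}\mu(\{G_k\geq t_l\})\leq C(\ell+1)t_l^{-p}.
\end{align*}
Letting $l\to\infty$, we see that $v_k\to u$ in measure in $U$. We replace $v_k$ by its truncation to $[-H,H]$, which does not increase $\Lip v_k$. Then
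\begin{align}\label{eqEnergy:Approximation}
v_k\to u\text{ in }L^1(U)\qquad\text{and}\qquad\Lip v_k\leq C(\tau+G_k+Hh_k)\text{ in }U.
\end{align}

\emph{Step 3: conclusion.} If $q=p$, then \eqref{eqEnergy:Approximation}, \eqref{eqEnergy:G} and Step 1 give
\begin{align}\label{eqEnergy:Final}
\D_p(u;V)\leq C\tau^p\mu(U)+C\ell.
\end{align}
If $q<p$, then $q=|\gamma|\geq1$ and \eqref{eqPre:LocalPoincare} is available. By Lemma \ref{lemPre:Convergence}, the functions $\tilde v_k=P_{1/k}v_k$ converge to $u$ in $L^1(V)$. Let $x\in V$ and $B=B_{3/k}(x)$. For large $k$ we have $\Lambda_PB\subseteq U$. We use \eqref{eqPre:Convolution}, then \eqref{eqPre:LocalPoincare} and \eqref{eqEnergy:Approximation}, and finally H\"older's inequality and \eqref{eqEnergy:Remainder}, to get
\begin{align*}
\Lip\tilde v_k(x)\leq Ck\fint_B|v_k-(v_k)_B|\,\d\mu\leq C\tau+C\left(\fint_{\Lambda_PB}G_k^p\,\d\mu\right)^{1/p}+CHk^{-1/q}.
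\end{align*}
We raise this to the power $p$ and integrate over $V$. By \eqref{eqPre:Average} and \eqref{eqEnergy:G}, we obtain \eqref{eqEnergy:Final} again. Letting $\tau\to0$ completes the proof.
\end{proof}

\begin{ex}\label{exEnergy:Sharp}
Let $-p<\gamma\leq-1$ and choose $\alpha\in(|\gamma|,p)$. Consider $X=\R$ with the doubling measure $\mu(\d x)=|x|^{\alpha-1}\d x$ and the kernel of Theorem \ref{thmIntro:Lower}. Let $\Omega=(-1,1)$ and $u=\ind_{(0,1)}$. Since $\mu(B_r(x))\geq cr^\alpha$ and $\gamma+\alpha>0$,
\begin{align*}
\F_\lambda(u;\Omega)\leq C\lambda^p\int_0^1\int_0^1(s+t)^{\gamma-\alpha}(st)^{\alpha-1}\,\d s\,\d t\longrightarrow0\qquad\text{as }\lambda\to0.
\end{align*}
On the other hand, $|x|^{-(\alpha-1)/(p-1)}$ is locally integrable. By H\"older's inequality, Lipschitz functions with bounded $\int|v'|^p\,\d\mu$ are equicontinuous, so $\Ch_p(u;\Omega)=\infty$. Thus the doubling property alone is not sufficient in this range.
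\end{ex}

\section{The cell problem}\label{sec:Cell}

From now on, $X=\Rn$ and $\nu$ is given by \eqref{eqIntro:Homogeneous}. By Fubini's theorem, pairs with an endpoint in a Lebesgue null set do not contribute to the energy. For $a,\rho>0$, $c\in\R$ and $x_0\in\Rn$, a change of variables gives
\begin{align}\label{eqCell:Scaling}
\F_\lambda(u;x_0+\rho A,x_0+\rho A')=a^p\rho^{n-p}\F_{\lambda\rho^b/a}\left(\frac{u(x_0+\rho\,\cdot)-c}{a};A,A'\right).
\end{align}
If $(x,x+h)$ is active for $w$ and $|w(x+h)-w(x)|\leq L|h|$, then $\lambda|h|^{\gamma/p}<L$. We estimate the energy of such pairs with the measure
\begin{align*}
\kappa_{\lambda,L}(\d h)=\lambda^p|h|^\gamma\ind_{\{\lambda|h|^{\gamma/p}<L\}}\,\nu(0,\d h).
\end{align*}
With $c_0=\sigma(\Sph)/|\gamma|$, integration in the radial variable shows that
\begin{align}\label{eqCell:Kappa}
\kappa_{\lambda,L}(\Rn)=c_0L^p\qquad\text{and}\qquad\lim_{\lambda\to\lambda_*}\kappa_{\lambda,L}(\{|h|\geq\rho\})=0\quad\text{for every }\rho>0.
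\end{align}

For a bounded open set $U$, we write $\delta_U=\dist(\cdot,\partial U)$.

\begin{lemma}[Gluing]\label{lemCell:Gluing}
Let $\Psi\colon\Rn\to\R$ be $L_0$-Lipschitz, let $K>0$, and put $L=L_0+K$. Let $\{U_i\}$ be a countable family of disjoint bounded open sets, and let $u_i\colon U_i\to\R$. Define
\begin{align*}
w=\max\big\{\Psi-K\delta_{U_i},\min\{u_i,\Psi+K\delta_{U_i}\}\big\}\quad\text{in }U_i,\qquad w=\Psi\quad\text{outside }\bigcup_iU_i.
\end{align*}
Then, for every $i$ and $\lambda>0$,
\begin{align}
\F_\lambda(w;U_i)&\leq\F_\lambda(u_i;U_i)+2c_0L^p\big|\{|u_i-\Psi|>K\delta_{U_i}\}\cap U_i\big|,\label{eqCell:Inside}\\
\F_\lambda(w;U_i,U_i^c)+\F_\lambda(w;U_i^c,U_i)&\leq2\int_{U_i}\kappa_{\lambda,L}(\{|h|\geq\delta_{U_i}(x)\})\,\d x.\label{eqCell:Across}
\end{align}
The right side of \eqref{eqCell:Across} depends only on $U_i$, $L$ and $\lambda$, and it tends to zero as $\lambda\to\lambda_*$.
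\end{lemma}

\begin{proof}
Write $U=U_i$, and let $S$ be the set on the right of \eqref{eqCell:Inside}. For $x,y\in U$,
\begin{align*}
|w(x)-w(y)|\leq\max\{|u_i(x)-u_i(y)|,L|x-y|\}.
\end{align*}
Suppose that $(x,y)$ is active for $w$ but not for $u_i$. Then $\lambda|x-y|^{\gamma/p}<L$. Also, $x$ or $y$ lies in $S$, since $w=u_i$ in $U\setminus S$. By Fubini's theorem, such pairs contribute at most $2|S|\kappa_{\lambda,L}(\Rn)$. This proves \eqref{eqCell:Inside}.

For $j\neq i$, the set $U_j$ does not meet $\partial U$, so $\delta_{U_j}\leq\delta_U$ in $U_j$. Thus $|w-\Psi|\leq K\delta_U$ in all of $\Rn$. Let $x\in U$ and $y\notin U$. The segment from $x$ to $y$ meets $\partial U$, so $\delta_U(x)+\delta_U(y)\leq|x-y|$. It follows that
\begin{align*}
|w(x)-w(y)|\leq L|x-y|\qquad\text{and}\qquad|x-y|\geq\delta_U(x).
\end{align*}
This gives \eqref{eqCell:Across}. The last assertion follows from \eqref{eqCell:Kappa} by dominated convergence.
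\end{proof}

For each unit vector $\zeta$, fix an open unit cube $Q_\zeta=Q_{-\zeta}$, centered at the origin, with an edge parallel to $\zeta$. A function is \emph{$Q_\zeta$-periodic} if it is invariant under the lattice generated by the edges of $Q_\zeta$.

\begin{defi}
For $|\zeta|=1$, the \emph{cell energy} is
\begin{align}\label{eqCell:Formula}
W(\zeta)=\inf\big\{\F_\lambda(w;Q_\zeta,\Rn)\;\big|\;\lambda>0,\ w(x)-\zeta\cdot x\text{ is bounded and $Q_\zeta$-periodic}\big\}.
\end{align}
We extend it to $\Rn$ by $W(t\zeta)=t^pW(\zeta)$ for $t\geq0$.
\end{defi}

The linear competitor and \eqref{eqCell:Kappa} show that $W(\zeta)\leq c_0$.

\begin{lemma}[Upper bound]\label{lemCell:Upper}
Let $U_1,\ldots,U_m$ be disjoint bounded open sets whose boundaries are null sets, and put $D=\bigcup_iU_i$. Let $\Psi\colon\Rn\to\R$ be Lipschitz and affine on each $U_i$, and let $\varepsilon>0$. Then there are functions $w_\lambda$, equal to $\Psi$ outside $D$, such that $w_\lambda\to\Psi$ uniformly as $\lambda\to\lambda_*$ and
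\begin{align*}
\limsup_{\lambda\to\lambda_*}\big(\F_\lambda(w_\lambda;D,\Rn)+\F_\lambda(w_\lambda;D^c,D)\big)\leq\int_DW(\nabla\Psi)\,\d x+\varepsilon.
\end{align*}
\end{lemma}

\begin{proof}
Let $\eta>0$, fix $i$, and let $\xi$ be the gradient of $\Psi$ in $U_i$. If $\xi=0$, put $u_{i,\lambda}=\Psi$, which has no energy in $U_i$. Otherwise, let $\zeta=\xi/|\xi|$. Choose $\lambda'>0$ and a competitor $w(x)=\zeta\cdot x+\phi(x)$ in \eqref{eqCell:Formula} with $\F_{\lambda'}(w;Q_\zeta,\Rn)\leq W(\zeta)+\eta$. Define
\begin{align*}
u_{i,\lambda}(x)=\Psi(x)+|\xi|\rho\,\phi(x/\rho)\quad\text{for }x\in U_i,\qquad\rho=(\lambda'|\xi|/\lambda)^{p/\gamma}.
\end{align*}
Then $\rho\to0$ as $\lambda\to\lambda_*$, so $u_{i,\lambda}\to\Psi$ uniformly in $U_i$.

Up to a constant, $u_{i,\lambda}$ is the restriction of $\tilde w=|\xi|\rho\,w(\cdot/\rho)$ to $U_i$. We apply \eqref{eqCell:Scaling} with $a=|\xi|\rho$, for which $\lambda\rho^b/a=\lambda'$. By periodicity, every cube $Q'$ of the lattice tiling by copies of $\rho Q_\zeta$ satisfies
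\begin{align*}
\F_\lambda(\tilde w;Q',\Rn)\leq|\xi|^p(W(\zeta)+\eta)|Q'|.
\end{align*}
We sum over the cubes that meet $U_i$. Since $|\partial U_i|=0$, this gives
\begin{align*}
\limsup_{\lambda\to\lambda_*}\F_\lambda(u_{i,\lambda};U_i)\leq(W(\xi)+\eta|\xi|^p)|U_i|.
\end{align*}
Let $w_\lambda$ be obtained from the functions $u_{i,\lambda}$ by Lemma \ref{lemCell:Gluing} with $K=1$. It converges uniformly to $\Psi$, and the error terms in \eqref{eqCell:Inside} and \eqref{eqCell:Across} tend to zero. It remains to sum over $i$ and to take $\eta$ small.
\end{proof}

\begin{lemma}[Lower bound]\label{lemCell:Lower}
Let $|\zeta|=1$. Let $\phi\colon(-\frac12,\frac12)\to\R$ be bounded and nondecreasing with $a=\sup\phi-\inf\phi>0$. If $p>1$, assume that $\phi$ is affine. If $\lambda_k\to\lambda_*$ and $u_k(x)\to\phi(\zeta\cdot x)$ in measure in $Q_\zeta$, then
\begin{align*}
\liminf_{k\to\infty}\F_{\lambda_k}(u_k;Q_\zeta)\geq a^pW(\zeta).
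\end{align*}
\end{lemma}

\begin{proof}
Write $Q=Q_\zeta$. By \eqref{eqCell:Scaling}, we may assume that $a=1$ and that $\phi(t)\to\pm\frac12$ as $t\to\pm\frac12$. Let $\psi$ be a Lipschitz function on $[-\frac12,\frac12]$ with $\psi(\pm\frac12)=\pm\frac12$, where we take $\psi=\phi$ if $p>1$. Extend it by $\psi(t+1)=\psi(t)+1$ and put $\Psi(x)=\psi(\zeta\cdot x)$. Let $L_0$ be its Lipschitz constant and let $K>0$.

Extend $u_k-\Psi$ periodically to the lattice translates of $Q$, and apply Lemma \ref{lemCell:Gluing} to this family of cubes. The resulting function is a competitor in \eqref{eqCell:Formula}. Hence \eqref{eqCell:Inside}, \eqref{eqCell:Across} and the convergence in measure give
\begin{align}\label{eqCell:LowerError}
W(\zeta)\leq\liminf_{k\to\infty}\F_{\lambda_k}(u_k;Q)+2c_0(L_0+K)^p|S_K|,
\end{align}
where $S_K=\{x\in Q\mid|\phi-\psi|(\zeta\cdot x)\geq K\delta_Q(x)\}$. If $p>1$, then $S_K$ is empty and we are done.

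Let $p=1$. We split $S_K$ according to the face of $Q$ that is closest to $x$, and obtain
\begin{align*}
|S_K|\leq\frac{2(n-1)}K\int_{-1/2}^{1/2}|\phi-\psi|\,\d t+\big|\big\{|t|<\tfrac12\;\big|\;|\phi-\psi|(t)\geq K(\tfrac12-|t|)\big\}\big|.
\end{align*}
The function $\phi-\psi$ is bounded and tends to zero at $\pm\frac12$, so the last term is $o(1/K)$ as $K\to\infty$. Therefore
\begin{align*}
\limsup_{K\to\infty}\,(L_0+K)|S_K|\leq2(n-1)\int_{-1/2}^{1/2}|\phi-\psi|\,\d t.
\end{align*}
The right side is arbitrarily small for a suitable $\psi$. The claim now follows from \eqref{eqCell:LowerError}.
\end{proof}

\begin{cor}\label{corCell:Norm}
If $\gamma>0$ or $\gamma\leq-1$, then $\|\xi\|=W(\xi)^{1/p}$ defines a norm on $\Rn$.
\end{cor}

\begin{proof}
By construction, $W$ is finite, even and $p$-homogeneous. Apply Lemma \ref{lemCell:Upper} with $D=Q_\zeta$ and $\Psi(x)=\zeta\cdot x$. By Lemma \ref{lemPre:Examples}, Theorem \ref{thmPre:Lower} applies to the resulting functions. It gives $1=\Ch_p(\Psi;Q_\zeta)\leq C(W(\zeta)+\varepsilon)$ for every $\varepsilon>0$, so $W(\zeta)>0$.

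It remains to prove that $W$ is convex. Let $\xi=s\xi_1+(1-s)\xi_2\neq0$ with $0<s<1$ and $\xi_1\neq\xi_2$, and let $Q=Q_{\xi/|\xi|}$. Let $\Psi_j$ be continuous with $\Psi_j(0)=0$ and with gradients $\xi_1$ and $\xi_2$ on alternating slabs, orthogonal to $\xi_1-\xi_2$, of widths $s/j$ and $(1-s)/j$. Then $\Psi_j(x)\to\xi\cdot x$ uniformly. Lemma \ref{lemCell:Upper} provides $\lambda_j\to\lambda_*$ and functions $w_j$ with $|w_j-\Psi_j|\leq1/j$ and
\begin{align*}
\F_{\lambda_j}(w_j;Q)\leq\int_QW(\nabla\Psi_j)\,\d x+\frac1j\longrightarrow sW(\xi_1)+(1-s)W(\xi_2).
\end{align*}
By Lemma \ref{lemCell:Lower} with $\phi(t)=|\xi|t$, the lower limit of the left side is at least $W(\xi)$.
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence}\label{sec:Gamma}

Let $\F_*$ be the functional \eqref{eqIntro:Limit} with the norm of Corollary \ref{corCell:Norm}. The $\liminf$ inequality holds in every open set.

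\begin{lemma}\label{lemGamma:Liminf}
Let $\gamma>0$ or $\gamma\leq-1$, let $\Omega\subseteq\Rn$ be open, and let $u\in L^1_\loc(\Omega)$. If $\lambda_k\to\lambda_*$ and $u_k\to u$ locally in measure in $\Omega$, then
\begin{align*}
\F_*(u;\Omega)\leq\liminf_{k\to\infty}\F_{\lambda_k}(u_k;\Omega).
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $\F_{\lambda_k}(u_k;\Omega)\to\ell<\infty$. By Theorem \ref{thmPre:Lower}, $\nabla u\in L^p(\Omega)$ if $p>1$, and $Du$ is a finite measure if $p=1$. Along a subsequence, the measures $A\mapsto\F_{\lambda_k}(u_k;A,\Omega)$ converge weakly-$*$ in $\Omega$ to a measure $\m$ with $\m(\Omega)\leq\ell$. In particular,
\begin{align}\label{eqGamma:Cubes}
\limsup_{k\to\infty}\F_{\lambda_k}(u_k;Q)\leq\m(\overline Q)\qquad\text{for every cube }Q\Subset\Omega.
\end{align}

\emph{Step 1: blow-up.} Let $x_0\in\Omega$, $|\zeta|=1$, $\rho_j\to0$, $a_j>0$ and $c_j\in\R$. Suppose that
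\begin{align}\label{eqGamma:BlowUp}
u^j(x)=\frac{u(x_0+\rho_jx)-c_j}{a_j}\longrightarrow\phi(\zeta\cdot x)\qquad\text{in }L^1(Q_\zeta),
\end{align}
with $\phi$ and $a$ as in Lemma \ref{lemCell:Lower}. We claim that
\begin{align}\label{eqGamma:Density}
\liminf_{j\to\infty}\frac{\m(x_0+\rho_j\overline{Q_\zeta})}{a_j^p\rho_j^{n-p}}\geq a^pW(\zeta).
\end{align}
Let $u_k^j$ be the same rescaling of $u_k$, and let $\lambda_k^j=\lambda_k\rho_j^b/a_j$. For fixed large $j$ and $k\to\infty$, we have $\lambda_k^j\to\lambda_*$ and $u_k^j\to u^j$ in measure in $Q_\zeta$. By \eqref{eqCell:Scaling} and \eqref{eqGamma:Cubes}, the upper limit of $\F_{\lambda_k^j}(u_k^j;Q_\zeta)$ is at most the quotient in \eqref{eqGamma:Density}. The claim follows by applying Lemma \ref{lemCell:Lower} to a diagonal sequence $k=k(j)$.

\emph{Step 2: the case $p>1$.} At almost every point $x_0$, the function $u$ is differentiable in the $L^1$ sense, and $\rho^{-n}\m(x_0+\rho\overline{Q_\zeta})\to\frac{\d\m}{\d x}(x_0)$ as $\rho\to0$ for every $\zeta$. If $\xi=\nabla u(x_0)\neq0$, then \eqref{eqGamma:BlowUp} holds with $\zeta=\xi/|\xi|$, $a_j=|\xi|\rho_j$, $c_j=u(x_0)$ and $\phi(t)=t$. By \eqref{eqGamma:Density}, $\frac{\d\m}{\d x}\geq W(\nabla u)$ almost everywhere. Integration over $\Omega$ gives the result.

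\emph{Step 3: the case $p=1$.} By the Besicovitch differentiation theorem \cite[Section 2.4]{AFP00}, $|Du|$-almost every $x_0$ has the following properties. The derivatives $\zeta=\frac{\d Du}{\d|Du|}(x_0)\in\Sph$ and $s=\frac{\d\m}{\d|Du|}(x_0)<\infty$ exist, we have $\liminf_{\rho\to0}\rho^{-n}|Du|(B_\rho(x_0))>0$, and
\begin{align}\label{eqGamma:Lebesgue}
\big|Du-\zeta|Du|\big|(B_\rho(x_0))+\big|\m-s|Du|\big|(B_\rho(x_0))=o\big(|Du|(B_\rho(x_0))\big)\quad\text{as }\rho\to0.
\end{align}
It suffices to show that $s\geq W(\zeta)$ at each such point.

Write $Q=Q_\zeta$ and $E(\rho)=|Du|(x_0+\rho\overline Q)$ for $0<\rho\leq\rho_0$, with $\rho_0$ small. The function $\rho^{-n-1}E(\rho)$ is upper semicontinuous and tends to infinity as $\rho\to0$. Let $\rho_j'$ be a maximum point of it in $[1/j,\rho_0]$. Then $\rho_j'\to0$ and
\begin{align*}
E(\rho)\leq(\rho/\rho_j')^{n+1}E(\rho_j')\qquad\text{for }\rho_j'\leq\rho\leq\rho_0.
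\end{align*}
Fix $\tau\in(0,1)$ and put $\rho_j=\rho_j'/\tau$. For large $j$, we obtain
\begin{align}\label{eqGamma:Doubling}
E(\tau\rho_j)\geq\tau^{n+1}E(\rho_j),\qquad|Du|(B_{\sqrt n\rho_j}(x_0))\leq E(2\sqrt n\rho_j)\leq C(n,\tau)E(\rho_j).
\end{align}
Define $u^j$ as in \eqref{eqGamma:BlowUp}, with $a_j=\rho_j^{1-n}E(\rho_j)$ and with $c_j$ chosen so that $u^j$ has mean zero in $Q$. By \eqref{eqGamma:Lebesgue} and \eqref{eqGamma:Doubling},
\begin{gather*}
|Du^j|(Q)\leq1,\qquad|Du^j|(\tau\overline Q)\geq\tau^{n+1},\\
\big|Du^j-\zeta|Du^j|\big|(Q)\longrightarrow0,\qquad\frac{\m(x_0+\rho_j\overline Q)}{E(\rho_j)}\longrightarrow s.
\end{gather*}
By compactness in $BV$, a subsequence of $u^j$ converges in $L^1(Q)$ to a function $u^\infty$, and $|Du^j|$ converges weakly-$*$ in $Q$ to a measure $\beta\geq0$. Then $Du^\infty=\zeta\beta$ and $\tau^{n+1}\leq\beta(Q)\leq1$. Hence $u^\infty(x)=\phi(\zeta\cdot x)$, where $\phi$ is nondecreasing with $\sup\phi-\inf\phi=\beta(Q)$. Now \eqref{eqGamma:Density} gives $s\geq\tau^{n+1}W(\zeta)$, and we let $\tau\to1$.
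\end{proof}

\begin{proof}[Proof of Theorem \ref{thmIntro:Gamma}]
Fix a sequence $\lambda_k\to\lambda_*$.

(a) By Lemma \ref{lemGamma:Liminf}, it remains to prove that $\F''\leq\F_*$. Call a continuous function $\Psi$ on $\Rn$ \emph{simple} if it is piecewise affine with respect to a finite triangulation of a cube, and constant outside that cube. If $n=p=1$, we allow different constants on the two sides.

Let $\Psi$ be simple. If $\Omega$ is bounded, we enlarge the cube so that it contains $\Omega$, and apply Lemma \ref{lemCell:Upper} to the intersections of the open simplices with $\Omega$. This gives $\F''(\Psi;\Omega)\leq\F_*(\Psi;\Omega)$.

If $\Omega=\Rn$, we apply Lemma \ref{lemCell:Upper} to the open simplices themselves. The same inequality follows once we control the active pairs with both endpoints outside the cube. Such pairs exist only if $n=p=1$, and their endpoints then lie on opposite sides of an interval of some length $R>0$. If $\gamma>0$, there are none for large $\lambda$. If $\gamma<-1$, they contribute at most $C\lambda\int_R^\infty r^\gamma\,\d r$, which tends to zero. The value $\gamma=-1$ is excluded in this case.

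Now let $\F_*(u;\Omega)<\infty$. Since $\F''$ is lower semicontinuous, it suffices to find simple functions $\Psi_j\to u$ in $L^1_\loc(\Omega)$ with $\F_*(\Psi_j;\Omega)\to\F_*(u;\Omega)$. We proceed by three standard approximations.
\begin{itemize}
\item If $p=1$, then $u$ is the limit in $L^1_\loc(\Omega)$ of smooth functions $u_j$ with $|Du_j|(\Omega)\to|Du|(\Omega)$. Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP00} gives $\F_*(u_j;\Omega)\to\F_*(u;\Omega)$. So we may assume that $\nabla u\in L^p(\Omega)$ for every $p\geq1$.
\item The gradient $\nabla u$ is then a limit in $L^p(\Omega)$ of gradients of functions in $C_c^\infty(\Rn)$, unless $\Omega=\R$ and $p=1$. This is classical for bounded Lipschitz domains, and for $\Rn$ see \cite{HK95}. If $\Omega=\R$ and $p=1$, we approximate $u'$ in $L^1$ by functions in $C_c^\infty(\R)$ and take primitives. After adding constants, the approximations converge to $u$ in $L^1_\loc(\Omega)$.
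\item Finally, we interpolate these smooth functions on fine regular triangulations.
\end{itemize}
This proves the $\Gamma$-convergence. In the model case, $\F_\lambda(\cdot\,;B_1(0))$ is invariant under orthogonal maps. So is its $\Gamma$-limit, and hence so is the norm.

(b) Let $u$ be a finite linear combination of indicator functions of cubes. Then the set $\{x\mid u(x+h)\neq u(x)\}$ has measure at most $C_u\min\{|h|,1\}$. For $-1<\gamma<0$, it follows that
\begin{align*}
\F_\lambda(u;\Omega)\leq C_u\sigma(\Sph)\lambda^p\int_0^\infty\min\{r,1\}r^{\gamma-1}\,\d r\longrightarrow0\qquad\text{as }\lambda\to0.
\end{align*}
In particular, (Q1) fails in this range. These functions are dense in $L^1_\loc(\Omega)$, so $\F''=0$ by lower semicontinuity.
\end{proof}

\begin{rem}\label{remGamma:Exception}
Let $\Omega=\R$, $p=1$ and $\gamma=-1$. Then $\F_\lambda(u;\R)$ is a constant multiple of
\begin{align*}
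\lambda\iint_{\{|u(x)-u(y)|>\lambda\}}\frac{\d x\,\d y}{|x-y|^2},
\end{align*}
which is invariant under the inversion $x\mapsto1/x$. If $u_k\to u=\arctan$ in $L^1_\loc(\R)$, then $u_k(1/x)\to\arctan(1/x)$ locally in measure in $\R$. The latter function has total variation $2\pi$, whereas $u$ has total variation $\pi$. Lemma \ref{lemGamma:Liminf} therefore gives
\begin{align*}
\liminf_{k\to\infty}\F_{\lambda_k}(u_k;\R)\geq2\F_*(u;\R).
\end{align*}
On the other hand, Lemmas \ref{lemCell:Upper} and \ref{lemGamma:Liminf} show that the $\Gamma$-limit equals $\F_*$ on piecewise affine functions with compact support. Thus no multiple of the total variation is the $\Gamma$-limit in $L^1_\loc(\R)$, and this case has to be excluded from Theorem \ref{thmIntro:Gamma}. There is no conflict with \cite{Ngu11}, where the functions belong to $L^1(\R)$.
\end{rem}

\end{document}
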